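\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ag}{\mathfrak{a}}
\newcommand{\bg}{\mathfrak{b}}
\newcommand{\hb}{\widehat{\mathfrak{b}}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\symp}{\mathfrak{sp}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\weyl}{\mathbb{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
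\newcommand{\one}{\mathbf{1}}
\newcommand{\pd}{\partial}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\cas}{\operatorname{cas}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\rel}[1]{H^{\frac{\infty}{2}+#1}_{\mathrm{rel}}}

\title{Convolution duality of $\W$-algebras via a higher spin charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Creutzig, Linshaw, Nakatsuka and Sato showed that a hook-type $\W$-superalgebra at irrational level is recovered from its Feigin--Frenkel dual by convolution with a kernel vertex superalgebra. Their argument rests on the triality and reconstruction theorems of Creutzig and Linshaw, and through them on the universal $\W_\infty$-algebras. We give a direct proof, for all types and all irrational levels, which uses none of these. The zero mode of one field of spin three or four yields a differential equation that determines the operator products of a hook-type $\W$-superalgebra, and convolution leaves this equation unchanged. The duality between the affine cosets comes out as a corollary.
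\end{abstract}

\maketitle

\section{Introduction}

Let $\W^k(\g,f)$ be the $\W$-superalgebra of a basic classical Lie superalgebra $\g$ and an even nilpotent element $f$ at level $k$ \cite{KW}. For principal $f$, Feigin--Frenkel duality \cite{FF} identifies the $\W$-algebras of two Langlands dual Lie algebras at levels for which the numbers $k+h^\vee$ are inversely proportional. The next family to consider is that of the \emph{hook-type} $\W$-superalgebras $\W^k_{X^\pm}(n,m)$. Here $\g$ contains a subalgebra $\ag\oplus\bg$ as in Table \ref{tab:hook}, and $f$ is principal in $\ag$. The parameters satisfy $m\geq 0$ and $n\geq0$, with $n\geq1$ for $X=A$. The subalgebra $\bg$ generates an affine vertex subalgebra $V^{k_\bg}(\bg)$.

\begin{table}[h]
\caption{Hook-type $\W$-superalgebras. Here $\psi=k+h^\vee$. The last two columns are explained in \S\ref{sec:weyl} and \S\ref{sec:hook}.}
\label{tab:hook}
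\renewcommand{\arraystretch}{1.2}
\small
\begin{tabular}{|cccccccc|}
\hline
 & $\g$ & $\ag$ & $\bg$ & form & $h^\vee$ & $\Delta$ & $1/t$\\ \hline
$A^+$ & $\sll_{n+m}$ & $\sll_n$ & $\gl_m$ & $\tr$ & $n+m$ & $\frac{n+1}{2}$ & $\psi-1$\\
$B^+$ & $\so_{2(n+m+1)}$ & $\so_{2n+1}$ & $\so_{2m+1}$ & $\frac12\tr$ & $2(n+m)$ & $n+1$ & $\psi-1$\\
$C^+$ & $\symp_{2(n+m)}$ & $\symp_{2n}$ & $\symp_{2m}$ & $\tr$ & $n+m+1$ & $n+\frac12$ & $2\psi-1$\\
$D^+$ & $\so_{2(n+m)+1}$ & $\so_{2n+1}$ & $\so_{2m}$ & $\frac12\tr$ & $2(n+m)-1$ & $n+1$ & $\psi-1$\\
$O^+$ & $\osp_{1|2(n+m)}$ & $\symp_{2n}$ & $\osp_{1|2m}$ & $-\str$ & $n+m+\frac12$ & $n+\frac12$ & $2\psi-1$\\ \hline
$A^-$ & $\sll_{n+m|m}$ & $\sll_{n+m}$ & $\gl_m$ & $\str$ & $n$ & $\frac{n+m+1}{2}$ & $1-\psi$\\
$B^-$ & $\osp_{2m+1|2(n+m)}$ & $\symp_{2(n+m)}$ & $\so_{2m+1}$ & $-\str$ & $n+\frac12$ & $n+m+\frac12$ & $1-2\psi$\\
$C^-$ & $\osp_{2(n+m)+1|2m}$ & $\so_{2(n+m)+1}$ & $\symp_{2m}$ & $\frac12\str$ & $2n-1$ & $n+m+1$ & $1-\psi$\\
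$D^-$ & $\osp_{2m|2(n+m)}$ & $\symp_{2(n+m)}$ & $\so_{2m}$ & $-\str$ & $n+1$ & $n+m+\frac12$ & $1-2\psi$\\
$O^-$ & $\osp_{2(n+m)+2|2m}$ & $\so_{2(n+m)+1}$ & $\osp_{1|2m}$ & $\frac12\str$ & $2n$ & $n+m+1$ & $1-\psi$\\ \hline
\end{tabular}
\end{table}

Gaiotto and Rap\v{c}\'ak \cite{GR} predicted that the affine cosets of $\W^k_{X^+}(n,m)$ and $\W^\ell_{Y^-}(n,m)$ agree when
\begin{equation}\label{pairs}
(X,Y,r_X)=(A,A,1),\ (B,O,1),\ (C,C,2),\ (D,D,2),\ (O,B,4)
\end{equation}
and
\begin{equation}\label{levels}
r_X\,(k+h^\vee_{X^+})(\ell+h^\vee_{Y^-})=1 .
\end{equation}
Creutzig and Linshaw \cite{CL1,CL2} proved this for generic levels, up to $\Z_2$-orbifolds, as part of their triality theorems. They also conjectured that each of the two $\W$-superalgebras is a relative semi-infinite cohomology of the other one tensored with a kernel algebra $\A^{\pm1}$ of Creutzig and Gaiotto \cite{CG}. The conjecture was settled by Creutzig, Linshaw, Nakatsuka and Sato \cite{CLNS} in the following form.

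\begin{maintheorem}
Let $(X,Y)$ be as in \eqref{pairs}, and let $k,\ell\in\C\setminus\Q$ satisfy \eqref{levels}. Then, as vertex superalgebras,
\begin{align*}
\W^\ell_{Y^-}(n,m)&\simeq \rel{0}\big(\bg,\W^k_{X^+}(n,m)\otimes\A^{1}[\bg,\alpha_+]\big),\\
\W^k_{X^+}(n,m)&\simeq \rel{0}\big(\bg,\W^\ell_{Y^-}(n,m)\otimes\A^{-1}[\bg,\alpha_-]\big).
\end{align*}
In each line $\bg$ belongs to the $\W$-superalgebra on the right-hand side, and $\alpha_\pm$ is $-2h^\vee_\bg$ minus its level there.
\end{maintheorem}

The kernels were constructed by Moriwaki \cite{M}, except for the pairs $(B,O)$ and $(O,B)$. For those, their existence was a hypothesis in \cite{CLNS} and is now a theorem of Creutzig, McRae and Yang \cite{CMY}. When $m=0$ the kernel is $\C$, and the statement is just the known duality of principal $\W$-algebras, for which we refer to \cite{FF,AFO}, and to \cite{G,CL2} for $\osp_{1|2n}$. From now on $m\geq1$.

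The proof in \cite{CLNS} has two substantial inputs from \cite{CL1,CL2}. One is the isomorphism of cosets, obtained by realizing both cosets as quotients of a two-parameter $\W_\infty$-algebra \cite{L,KL} and computing their truncation curves. The other is a theorem which reconstructs the $\W$-superalgebra from its coset. Generic simplicity and character arguments are then needed to reach all irrational levels.

In this paper we replace all of this by one observation. Let $G$ be the generators that transform in the natural representation of $\bg$, and let $L_i$ be the Virasoro modes of the coset. A dimension count shows that there is a derivation $Q$, commuting with the currents, for which
\begin{equation}\label{introQ}
QG=\pm(L_{-1}^2-2sL_{-2})G\quad\text{or}\quad QG=\big(L_{-1}^3+3\tau(\tau+1)L_{-3}\big)G,
\end{equation}
in type $A$ and in the other types respectively. Applying $Q$ to $G(z)G(0)$ gives a differential equation in $z$. This equation determines the coefficients of $G(z)G(0)$ one after another, and thereby all operator products. The result is a universal property of hook-type $\W$-superalgebras (Theorem \ref{universal}). The constants $s$ and $\tau$ are the same on both sides of the duality, and \eqref{introQ} only involves the coset, which convolution does not touch. So each $\W$-superalgebra maps onto the convolution of the other, and the theorem follows. We work at a fixed irrational level throughout and do not need to know that the $\W$-superalgebras are simple.

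Besides the existence of the kernels, we quote only general results: the structure theorem for $\W$-superalgebras, their relation to Slodowy slices, the first fundamental theorem of invariant theory, and standard facts on Weyl modules and vertex algebras.

The closest earlier results to Theorem \ref{universal} are \cite[Theorem 9.1]{CL1} and \cite[Theorem 6.3]{CL2}, in which the coset is assumed to be known. The plan of identifying the convolution by a uniqueness statement is that of \cite{CLNS}. Producing all fields from a single one of higher spin is the principle behind \cite{L,KL}, and the use of one higher spin charge to constrain correlation functions is familiar from \cite{MZ}. Other borrowed ideas are credited where they occur.

\section{Kernel vertex superalgebras}

\subsection{Weyl modules}\label{sec:weyl}
Let $\bg$ be one of $\gl_m$, $\so_{2m+1}$, $\symp_{2m}$, $\so_{2m}$, $\osp_{1|2m}$. We call the first case \emph{type $A$} and the others \emph{orthosymplectic}. Let $\rho$ be the natural representation and $\varpi$ its highest weight. Put $E=\rho\oplus\rho^*$ in type $A$, and $E=\rho$ otherwise. Let $R$ be the set of highest weights occurring in tensor powers of $E$. For $\lambda\in R$ we write $\rho_\lambda$ for the simple module, $\lambda^\dagger$ for the dual weight, and $\weyl(\lambda)$ for the Weyl module over $\hb$.

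We record the level by the number $t=(\varpi|\varpi)/(k_\bg+h^\vee_\bg)$, \emph{which is always assumed irrational}. In type $A$ we use the trace form, $k_\bg$ is the level of $\sll_m$, and a second number $s$ is defined by requiring that the current of $\mathrm{Id}$ have norm $m/(t+ms)$. For $m=1$ we regard $t$ as part of the data. In the orthosymplectic types we put $s=0$. The lowest Sugawara weight of $\weyl(\lambda)$ is then
\begin{equation}\label{sug}
h_\lambda=\tfrac t2\cas(\lambda)+\tfrac s2|\lambda|^2 .
\end{equation}
Here $\cas(\lambda)\in\Z$ is the Casimir eigenvalue divided by $(\varpi|\varpi)$, and $|\lambda|$ is the eigenvalue of $\mathrm{Id}$. The number $d=\cas(\varpi)$ equals $m$, $2m$, $2m+1$, $2m-1$, $2m$ in the five cases.

For a component $\nu$ of $E\otimes E$ put $\theta_\nu=2h_\varpi-h_\nu$. By \eqref{sug},
\begin{equation}\label{exponents}
\begin{aligned}
&\theta_\nu+s=\pm t &&\text{for $\nu\neq0$ in $\rho\otimes\rho$ or $\rho^*\otimes\rho^*$, with $\theta_{2\varpi}+s=-t$},\\
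&\theta_\nu=s &&\text{for the adjoint component of $\rho\otimes\rho^*$ in type $A$}.
\end{aligned}
\end{equation}

At irrational level the Kazhdan--Lusztig category is semisimple, and its simple objects are the Weyl modules. Intertwining operators among them correspond bijectively to $\bg$-homomorphisms of the top spaces \cite{FZ,Li1}; see \cite[\S3]{CMY} for $\osp_{1|2m}$. For a module $V=\bigoplus_\lambda V^\lambda\otimes\weyl(\lambda)$, let
\[
\pi=\textstyle\sum_\lambda\pi_\lambda\colon V\longrightarrow V^{\tp}=\bigoplus_\lambda V^\lambda\otimes\rho_\lambda
\]
be the projection along $\hb_{<0}V$. If a subspace $B\subset V$ is stable under $\hb_{\geq0}$, then $U(\hb_{<0})B$ is a submodule with top $\pi(B)$. Hence
\begin{equation}\label{top}
U(\hb_{<0})B=U(\hb_{<0})\,\pi(B).
\end{equation}

\begin{definition}\label{balg}
A \emph{$\bg$-algebra} is a conformal vertex superalgebra $V$ with the following data.
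\begin{enumerate}
\item Primary currents $J^x$, $x\in\bg$, with parameters $(t,s)$, such that $V=\bigoplus_{\lambda\in R}V^\lambda\otimes\weyl(\lambda)$. The coset $\cC=V^0$ has non-negative weights, and $\cC_0=\C\one$. We write $T$ for its conformal vector and $L_i$ for the modes of $T$.
\item A non-zero even or odd $\bg$-map $E\to V^{\tp}$, $u\mapsto G^u$, whose values are primary for $T$, of weight $h$ say.
\end{enumerate}
Let $\Delta=h+h_\varpi\in\frac12\Z$ be the total weight of $G$. Let $\epsilon\in\{0,1\}$ be the parity of $G^u$ for a highest weight vector $u$, and put $\tau=t-\epsilon$. We set
\[
U_j(u,v)=\pi_0\big(G^u_{(2\Delta-1-j)}G^v\big)\in\cC_j,\qquad U_0(u,v)=\langle u,v\rangle\one,
\]
and call $\langle\,,\rangle$ the \emph{two-point form}.
\end{definition}

\subsection{The kernels}
Let $\breve\bg$ be obtained from $\bg$ by exchanging $\so_{2m+1}$ with $\osp_{1|2m}$, and let $\breve\bg=\bg$ in the other cases. The algebras $\bg$ and $\breve\bg$ have the same set $R$, the same function $\cas$ and the same tensor product multiplicities \cite{RS}. For $N=\pm1$ put
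\[
\A=\A^N[\bg,\alpha]=\bigoplus_{\lambda\in R}\A_\lambda,\qquad \A_\lambda=\weyl(\lambda)\otimes\breve\weyl(\lambda^\dagger).
\]
The first factor is a module over $\hb$ of level $\alpha$, with parameters $(t_1,s_1)$. The second is a module over the affinization of $\breve\bg$, with parameters $(N-t_1,-s_1)$. In type $A$, the value of $s_1$ will be dictated by the cohomology in \S\ref{sec:coh}.

\begin{theorem}[\cite{M,CMY}]\label{kernel}
The space $\A$ is a simple conformal vertex superalgebra, with the conformal vector of its subalgebra $\A_0$. The highest weight vectors of $\A_\varpi$ and $\A_{\varpi^\dagger}$ are odd.
\end{theorem}

For $\gl_m$ one tensors Moriwaki's algebra with a Heisenberg field, as in \cite[\S2.3]{CLNS}. For $\gl_1$ and $\so_2$ the kernel is $V_{\sqrt N\Z}$ tensored with a Heisenberg field. Everything below holds for any structure with the properties in Theorem \ref{kernel}.

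Let $\sigma$ be a simple summand of $E$. The product $\sigma\otimes\rho_\lambda$ is multiplicity free, and we fix a surjection $p_\mu$ onto each of its components $\rho_\mu$. The component $\A_\sigma\times\A_\lambda\to\A_\mu$ of the vertex operator is then a scalar $a_{\sigma\lambda}^\mu$ times the tensor product of two fixed non-zero intertwining operators.

\begin{lemma}\label{constants}
We have $a^\mu_{\sigma\lambda}\neq0$ for every component $\rho_\mu$ of $\sigma\otimes\rho_\lambda$.
\end{lemma}

This is what one expects from the description of such algebras as canonical algebras \cite{CKM}. We give a direct proof, whose first step is taken from \cite{CLNS}.

\begin{proof}
The ideal generated by $\A_\sigma$ is spanned by the products $A_{(p)}B$ with $B\in\A_\sigma$ \cite[Proposition 4.5.6]{LL}. It contains $\one$, so $a^0_{\sigma^*\sigma}\neq0$.

For $A,B$ in the tops of $\A_{\sigma^*},\A_\sigma$, let $F(w)$ be the matrix coefficient of $Y(A,1)Y(B,w)$ from the top of $\A_\lambda$ to itself. It is a rational function. It lies in $\cS\otimes\breve\cS$, where $\cS$ is the space of solutions on $0<w<1$ of the Knizhnik--Zamolodchikov equation
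\[
f'=\Big(\frac{\Omega_0}{w}+\frac{\Omega_1}{w-1}\Big)f,\qquad
f(w)\in\Hom_\bg(\sigma^*\otimes\sigma\otimes\rho_\lambda,\rho_\lambda)=\End_\bg(\sigma\otimes\rho_\lambda),
\]
and $\breve\cS$ is the analogous space for $\breve\bg$. Let $\cS_0$ be the smallest subspace with $F\in\cS_0\otimes\breve\cS$. Since $F$ is single valued, $\cS_0$ is stable under monodromy.

The exterior product of a basis of $\cS_0$ therefore has the form $w^{q_0}(w-1)^{q_1}\mathsf p(w)$, with a vector-valued polynomial $\mathsf p$ of degree $q_\infty-q_0-q_1$. Here $q_0,q_1,q_\infty$ are sums of $\dim\cS_0$ eigenvalues of $\Omega_0$, $\Omega_1$, $\Omega_0+\Omega_1$. These eigenvalues lie in $t_1\Q$, apart from scalar contributions proportional to $s_1$ which cancel. Thus $\deg\mathsf p\in\Z\cap t_1\Q=\{0\}$. So the values $f(w)$, $f\in\cS_0$, fill a subspace $\mathsf M$ which does not depend on $w$.

Expanding at $w=0$ gives $F=\sum_\mu a^\lambda_{\sigma^*\mu}a^\mu_{\sigma\lambda}\,f_\mu\otimes\breve f_\mu$. The $f_\mu$ and the $\breve f_\mu$ are bases of $\cS$ and $\breve\cS$, and the leading coefficient of $f_\mu$ is a non-zero multiple of the projector onto $\rho_\mu$. Hence $\mathsf M$ is spanned by the projectors for which $a^\lambda_{\sigma^*\mu}a^\mu_{\sigma\lambda}\neq0$.

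Expanding at $w=1$ by associativity, we see that $F$ is block diagonal with respect to the components of $\sigma^*\otimes\sigma$. The block of the trivial component is $a^0_{\sigma^*\sigma}\,g\otimes\breve g\neq0$, where the leading coefficient of $g$ is the identity. Hence $\mathsf M$ contains the identity, so all the projectors occur.
\end{proof}

\section{Relative semi-infinite cohomology}\label{sec:coh}

Let $V$ be a $\bg$-algebra with parameters $(t,s)$, and take $\A=\A^N[\bg,\alpha]$ with $(t_1,s_1)=(-t,-s)$. This says that $\alpha=-2h^\vee_\bg-k_\bg$. Let $\varphi_a,\varphi^a$ be the ghosts of $\bg$, of weights $1$ and $0$. Let $\Lambda$ be the algebra generated by the $\varphi_a$ and $\pd\varphi^a$. The relative semi-infinite complex is $(V\otimes\A\otimes\Lambda)^\bg$ with the BRST differential $\delta$, and the \emph{convolution} of $V$ is
\[
\breve V=\rel{0}(\bg,V\otimes\A).
\]

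\subsection{Computation of the cohomology}
For Lie algebras the next result is due to Frenkel, Garland and Zuckerman \cite{FGZ}, and it was extended to $\osp_{1|2m}$ in \cite{CLNS}. We use instead the exactness of the energy-momentum tensor, known from gauged WZW models \cite{KS,SY}.

\begin{proposition}\label{cohomology}
The cohomology is concentrated in degree zero, and
\begin{equation}\label{decomposition}
\breve V=\bigoplus_{\lambda\in R}V^\lambda\otimes(\rho_\lambda\otimes\rho_{\lambda^\dagger})^\bg\otimes\breve\weyl(\lambda).
\end{equation}
Products are computed in $V\otimes\A$ and then projected to this subspace. The sum of $T$ and the Sugawara vector of $\breve\bg$ is a conformal vector of $\breve V$.
\end{proposition}

\begin{proof}
Let $J_1,J_2$ be the $\bg$-currents of $V$ and $\A$, and let $K=J_1-J_2$. We raise indices with the critically shifted level of $J_1$, which is the negative of that of $J_2$. We suppress Koszul signs. Then
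\[
\delta\varphi_a=(J_1+J_2+J_{\mathrm{gh}})_a,\qquad \delta K^a=[\varphi^\bullet,K]^a+2\pd\varphi^a .
\]
In $\delta(:\!\varphi_aK^a\!:)$ the two cubic terms cancel by invariance, and we are left with
\[
\delta(:\!\varphi_aK^a\!:)=\ :\!J_{1a}J_1^a\!:-:\!J_{2a}J_2^a\!:-2:\!\varphi_a\pd\varphi^a\!:\ =2\omega'.
\]
Here $\omega'$ is the sum of the two Sugawara vectors and the ghost conformal vector. The element $:\!\varphi_aK^a\!:$ lies in the relative complex. So $\omega'$ is exact, which gives the last claim, and all eigenspaces of $\omega'_{(1)}$ other than the kernel are acyclic.

On the part of $(\weyl(\lambda)\otimes\weyl(\mu)\otimes\Lambda)^\bg$ of depth $i\in\Z_{\geq0}$, the operator $\omega'_{(1)}$ acts by $i+\frac t2(\cas(\lambda)-\cas(\mu))$. The terms with $s$ cancel, because invariance forces $|\lambda|=-|\mu|$. As $t$ is irrational, this vanishes only if $i=0$. The part of depth zero is $(\rho_\lambda\otimes\rho_\mu)^\bg$. So the kernel is the right-hand side of \eqref{decomposition}, and it has no ghosts.
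\end{proof}

\subsection{Convolution of $\bg$-algebras}
By \eqref{decomposition}, $\breve V$ has the same multiplicity spaces as $V$, up to parity. Contracting $G$ with the tops of the $\A_\sigma$ defines vectors $\breve G$. They make $\breve V$ a $\breve\bg$-algebra with coset $\cC$ and with parameters
\begin{equation}\label{shift}
\breve t=t+N,\qquad \breve s=s,\qquad \breve h=h,\qquad \breve\Delta=\Delta+\tfrac12Nd,\qquad \breve\epsilon=1-\epsilon .
\end{equation}

\begin{proposition}\label{transfer}
If the two-point form of $V$ is non-degenerate, so is that of $\breve V$. If $V$ is generated by $J$ and $G$, then $\breve V$ is generated by $\breve J$ and $\breve G$.
\end{proposition}

\begin{proof}
As with the $Z$-operators of Lepowsky and Wilson \cite{LW}, define maps $\zeta^\mu_{\sigma\lambda,p}\colon V^\lambda\to V^\mu$ by
\[
\pi\,G^u_{(p)}(A\otimes v)=\sum_\mu\zeta^\mu_{\sigma\lambda,p}(A)\otimes p_\mu(u\otimes v)\qquad(u\in\sigma,\ v\in\rho_\lambda).
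\]
Consider a submodule $B=\bigoplus B^\lambda\otimes\weyl(\lambda)$. By \eqref{top}, applied to the span of the $G^u_{(p)}B^{\tp}$, it is stable under all modes of $G$ if and only if $\bigoplus B^\lambda$ is stable under all the $\zeta$.

By Proposition \ref{cohomology}, the corresponding maps for $\breve V$ are, up to signs and a shift of $p$, the maps $\zeta^\mu_{\sigma\lambda,p}$ multiplied by two scalars. The first is $a^{\mu^\dagger}_{\sigma^*\lambda^\dagger}$, which is non-zero by Lemma \ref{constants}. The second is the scalar with which $p_\mu\otimes p_{\mu^\dagger}$ sends the product of the invariants of $\sigma\otimes\sigma^*$ and $\rho_\lambda\otimes\rho_\lambda^*$ to the invariant of $\rho_\mu\otimes\rho_\mu^*$. It is non-zero because the identity of $\sigma\otimes\rho_\lambda$ restricts to the identity of $\rho_\mu$.

Thus the same families $(B^\lambda)$ are stable in $V$ and in $\breve V$, which proves the second claim. The first claim is the case $\mu=0$ of the comparison.
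\end{proof}

\section{Hook-type $\W$-superalgebras}

\subsection{Parameters}\label{sec:hook}
Let $W=\W^k_{X^\pm}(n,m)$ with $k\notin\Q$, defined by the Dynkin grading. For $C^+$ and $O^+$ with $n=0$ we follow \cite{CL2}: then $W$ is $V^k(\bg)$ tensored with free fields $G$ of weight $\frac12$.

By the structure theorem of Kac and Wakimoto \cite[Theorems 2.1 and 4.1]{KW}, $W$ is freely generated by fields corresponding to a basis of $\g^f$. These are
\begin{itemize}
\item the currents $J^x$, $x\in\bg$, whose level $t$ is given in Table \ref{tab:hook};
\item one even field $W^j$ of each weight $j\in I$, where $I$ consists of the integers $2\leq j<2\Delta$ in type $A$, and of the even ones among them otherwise;
\item fields $G^u$, $u\in E$, of the weight $\Delta$ given in Table \ref{tab: hook}.
\end{itemize}
We have $\epsilon=0$ for $X^+$ and $\epsilon=1$ for $X^-$.

Let $\Gamma$ be the full general linear, orthogonal, symplectic or orthosymplectic group of $\rho$. It acts on $W$ by automorphisms. The $G^u$ span the lowest weight space on which $-1\in\Gamma$ acts by $-1$, so they are primary for $\hb$ and for $T$. Thus $W$ is a $\bg$-algebra. By the PBW theorem, as graded $\Gamma$-modules,
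\begin{equation}\label{PBW}
W^{\tp}\simeq S:=\text{the free supercommutative algebra on all $\pd^iW^j$ and $\pd^iG^u$}.
\end{equation}

In type $A$ the norm of $\mathrm{Id}$ is $\frac{mn}{n+m}\psi-m$ for $A^+$, and $m-\frac{m(n+m)}{n}\psi$ for $A^-$. In both cases this gives
\begin{equation}\label{typeA}
s=\frac{\tau(\tau+1)}{\beta},\qquad 2h=\beta+1-s,\qquad\text{where }\beta=n-m\tau .
\end{equation}

\subsection{Generation by $J$ and $G$}
For a graded vertex superalgebra $V$, let $C_1(V)$ be the span of the elements $\pd A$ and $A_{(-1)}B$ with $A,B$ of positive weight. Suppose that $V$ has non-negative weights and $V_0=\C\one$. Then the ordered monomials in any homogeneous set spanning $V_{>0}/C_1(V)$ span $V$ \cite{Li2}. For $W$ this quotient is $\g^f$.

\begin{proposition}\label{generation}
The two-point form of $W$ is non-degenerate, and $W$ is generated by $J$ and $G$.
\end{proposition}

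\begin{proof}
For $\Delta\leq1$ this is clear, so let $\Delta>1$. Let $\eta_0\colon W\to\C$ be the coefficient of $\one$. For $j\in I$ let $\eta_j$ be the coefficient of $W^j$ modulo $C_1(W)$. These functionals vanish on $\hb_{\leq0}W$. It suffices to show that
\begin{equation}\label{eta}
\text{for each $j\in\{0\}\cup I$ the form $\eta_j\big(G^u_{(2\Delta-1-j)}G^v\big)$ on $E$ is non-zero.}
\end{equation}
We read this off from the Poisson bracket on the Slodowy slice, which does not depend on $k$. To do so we need $\bg$ to be large.

\emph{Step 1: enlarging $\bg$.} Replace $\rho$ by $\rho\oplus\C^{2M|2M}$ with $M\geq\Delta$, and keep $\ag$, $f$ and $k$. This gives $\tilde\g\supset\ag\oplus\tilde\bg$ and $\widetilde W=\W^k(\tilde\g,f)$. The parameters $t,s$ are unchanged, since the superdimensions are. We compare $\widetilde W$ with $W$ by the Duflo--Serganova functor, which was applied to vertex algebras in \cite{GS}. Choose an odd $x\in\tilde\bg$ which kills $\rho$ and whose kernel and image in $\C^{2M|2M}$ coincide.

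By \cite[\S4]{KW}, $W$ is the space of $0$-cocycles in a differential graded vertex superalgebra freely generated by a copy of $\g_{\leq0}\oplus\g_{1/2}\oplus\g_{>0}^*$. Its operator products and differential are built from $f$, the bracket, the invariant form and supertraces. The functional $\eta_j$, $j\in I$, is the coefficient of one of its generators.

The element $x$ acts on the corresponding algebra for $\tilde\g$ as a derivation of square zero. The additional generators form an $x$-acyclic space, so they contribute nothing to the supertraces. By the PBW theorem, the $x$-cohomology is therefore the algebra for $\g$. Passing to $x$-cohomology sends $\widetilde G^u$ to $G^u$ for $u\in E$, and it preserves $\eta_j$. A non-zero invariant form on $\widetilde E$ restricts to a non-zero form on $E$. So it is enough to prove \eqref{eta} for $\widetilde W$.

We drop the tildes for the rest of the proof. Now $\bg$ contains an even nilpotent $y$ with $y^{2\Delta-1}\neq0$ on $\rho$.

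\emph{Step 2: the Poisson bracket.} Zhu's Poisson algebra $W/C_2(W)$ is the algebra of functions on the Slodowy slice $f+\g^e$ \cite{DK,N}. We may assume that $J,W^j,G$ are the linear coordinates. Let $\rho_\ag$ be the $\ag$-module of dimension $2\Delta-1$ for which $\rho_\ag\otimes\rho\subset\g$, and let $v_+,v_-$ be its highest and lowest weight vectors. For $w\in\ag^e$ put $\chi_w(z)=\det(f+w+z|_{\rho_\ag})$. We claim that for $u\in\rho$, with a non-zero constant and the standard pairing,
\begin{equation}\label{poisson}
\{G^u,G^v\}(f+w+y)=\mathrm{const}\cdot\big(\chi_w(y)u,v\big).
\end{equation}
(See \cite{DKV} for general formulas of this kind.)

Indeed, the Hamiltonian vector of $G^u$ at this point is $[f+w+y,\xi]$, where $\xi\in v_-\otimes u+[e,\g]$ is chosen so that the result lies in $\g^e$. On $\rho_\ag\otimes\rho$ the adjoint action of $f+w+y$ is a matrix with entries in $\C[y]$. Its adjugate sends $v_+\otimes u$ to a vector whose $v_-$-component is a non-zero constant times $u$. So this vector is a multiple of $\xi$, and Cramer's rule gives \eqref{poisson}.

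The polynomial $\chi_w$ is monic. For $j\in I$, the linear term of its coefficient of $z^{2\Delta-1-j}$ is a non-zero multiple of $W^j$. Hence, for suitable $u,v$, the function $\{G^u,G^v\}$ restricted to $J=y$, $G=0$ has a non-zero coefficient of $W^j$, where $W^0=1$.

\emph{Step 3: comparison.} The affine vertex superalgebra $\weyl(0)$ of $\bg$ is simple. For the lowest weight space of a proper non-zero submodule would contain a highest weight vector, whose Sugawara weight lies in $\Z_{>0}\cap t\Q=\emptyset$. So $\weyl(0)$ is its own graded dual. Therefore $\eta_j$ lifts to a $\hb$-homomorphism $\hat\eta_j\colon W\to\weyl(0)$ of degree $-j$ whose vacuum coefficient is $\eta_j$.

Suppose that \eqref{eta} fails for some $j$. The span of all $G^u_{(p)}G^v$ is stable under $\hb_{\geq0}$ and killed by $\eta_j$. By simplicity it is killed by $\hat\eta_j$.

Let $\ev_y\colon\weyl(0)\to\C[\bg]\to\C$ be reduction modulo $C_2$ followed by evaluation at $y$. Choose a semisimple $y_0\in\bg$ with $[y_0,y]=2y$, and take the $W^i$ to be invariant under $y_0$ and $-1\in\Gamma$. The functional $\ev_y$ kills all $y_0$-invariant vectors of positive weight. Hence $\ev_y\hat\eta_j=\eta_j$ on monomials in the negative modes of the $W^i$.

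The vector $G^u_{(0)}G^v$ has weight less than $2\Delta$ and is fixed by $-1$. So it is a combination of negative modes of $J$ applied to such monomials. Consequently $\ev_y\hat\eta_j(G^u_{(0)}G^v)$ is the non-zero coefficient found in Step 2. This is a contradiction.
\end{proof}

\subsection{A higher spin charge}\label{sec:charge}
Let $V$ be any $\bg$-algebra. For $u,v$ in simple summands of $E$, and a component $\nu$ of their tensor product, put
\[
\Phi=\Phi_\nu(z)=z^{\theta_\nu}\,\pi_\nu\big(Y(G^u,z)G^v\big),\qquad\text{so that}\quad \Phi_0=\sum_{j\geq0}U_j(u,v)\,z^{j-2h}.
\]
The power of $z$ removes the contribution of the Sugawara vector. More precisely, let $L_i^{\mathrm S}$ denote the Sugawara modes. For $A$ a Virasoro descendant of $G^u$ we have $L_{-1}A=\pd A-L^{\mathrm S}_{-1}A$, and
\[
zY(L_{-1}^{\mathrm S}A,z)=[L^{\mathrm S}_0,Y(A,z)]-h_\varpi Y(A,z).
\]
So applying $L_{-1}$ to $A$ differentiates $z^{\theta_\nu}\pi_\nu Y(A,z)G^v$. Since $\pi_\nu$ commutes with the $L_i$, the usual Virasoro Ward identities hold for $\Phi$. Applying a mode to $G^u$ or $G^v$ amounts to applying the following operator to $\Phi$:
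\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
 & \text{on }G^u & \text{on }G^v\\ \hline
L_{-1} & \pd_z & L_{-1}-\pd_z\\
L_{-2} & \sum_{i\geq2}z^{i-2}L_{-i}+z^{-1}(L_{-1}-\pd_z)+hz^{-2} & L_{-2}-z^{-1}\pd_z+hz^{-2}\\
L_{-3} & \sum_{i\geq3}(i-2)z^{i-3}L_{-i}-z^{-2}(L_{-1}-\pd_z)-2hz^{-3} & L_{-3}-z^{-2}\pd_z+2hz^{-3}
\end{array}
\]
Moreover,
\begin{equation}\label{positive}
L_i\Phi=\big(z^{i+1}\pd_z+(i+1)hz^i\big)\Phi\qquad(i\geq1).
\end{equation}

Let $Q$ be an even derivation of $V$ that commutes with $\hb$. If $QG=(aL_{-1}^3+bL_{-3})G$, then adding the two columns gives
\begin{equation}\label{wardO}
Q\Phi=L_{-1}(3a\pd_z^2-bz^{-2})\Phi+\Big(aL_{-1}^3-3aL_{-1}^2\pd_z+bL_{-3}+b\sum_{i\geq3}(i-2)z^{i-3}L_{-i}\Big)\Phi .
\end{equation}
If $QG^u=(aL_{-1}^2+bL_{-2})G^u$ and $QG^v=(a'L_{-1}^2+b'L_{-2})G^v$, then likewise
\begin{equation}\label{wardA}
\begin{aligned}
Q\Phi={}&\big((a+a')\pd_z^2+(b+b')(hz^{-2}-z^{-1}\pd_z)\big)\Phi+L_{-1}(bz^{-1}-2a'\pd_z)\Phi\\
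&+\Big(a'L_{-1}^2+b'L_{-2}+b\sum_{i\geq2}z^{i-2}L_{-i}\Big)\Phi .
\end{aligned}
\end{equation}

The most singular terms of these equations constrain the leading term $Az^\theta$ of $\Phi$. To use them, we note that
\begin{equation}\label{nonconstant}
L_{-1}A\neq0\quad\text{if $\nu\neq0$ and, in type $A$, $\nu$ is the adjoint component.}
\end{equation}
Indeed, $L_1A=0$ by \eqref{positive}. The $L_0$-eigenvalue of $A$ lies in $\frac12\Z-h_\nu$, and $h_\nu$ is irrational. So $L_1L_{-1}A=2L_0A\neq0$.

\begin{definition}\label{charge}
A \emph{charge} on a $\bg$-algebra is an even derivation $Q$, commuting with $\hb$, such that
\begin{align*}
QG^u&=\pm(L_{-1}^2-2sL_{-2})G^u &&\text{in type $A$, with $+$ for $u\in\rho$ and $-$ for $u\in\rho^*$},\\
QG^u&=\big(L_{-1}^3+3\tau(\tau+1)L_{-3}\big)G^u &&\text{in the orthosymplectic types.}
\end{align*}
We put $r=2$ in the first case and $r=3$ in the second.
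\end{definition}

\begin{proposition}\label{existence}
Every hook-type $\W$-superalgebra $W$ at irrational level has a charge.
\end{proposition}

\begin{proof}
By the first fundamental theorem of invariant theory (see \cite{LZ} for the orthosymplectic supergroup), the algebra $S^\Gamma$ of \eqref{PBW} is generated by the $\pd^iW^j$ and the contractions of $\pd^iG$ with $\pd^{i'}G$. The covariants of type $\rho$ or $\rho^*$ are generated over $S^\Gamma$ by the $\pd^iG$. In the orthosymplectic types, skew-symmetry of the two-point form shows that the contraction has symmetry $(-1)^{2\Delta}$ in $i,i'$.

So $S^\Gamma$ is generated, as a differential algebra, by one element $I_j$ of each weight $j=2,3,4,\dots$ in type $A$, and of each weight $j=2,4,6,\dots$ otherwise. Therefore
\[
\dim\Hom_\Gamma(\rho,W^{\tp}_{\Delta+r})\leq r,\qquad \dim Z=r-1,\quad\text{where } Z=\cC^\Gamma_{r+1}/\pd\cC^\Gamma_r ,
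\]
and the same bound holds for $\rho^*$. For the second formula, $Z$ has a basis corresponding to $I_3$, or to $I_4$ and $I_2^2$. Note that $I_2^2\neq0$: either $I_2=W^2$, or $\Delta\leq1$ and $I_2$ involves even variables.

If $B\in Z$ is non-zero, then $B_{(0)}$ does not kill $G$. Otherwise it would kill $W$ by Proposition \ref{generation}. But on the conformal vector $\omega$, skew-symmetry gives $B_{(0)}\omega\in\pd(rB+\pd\cC^\Gamma_r)$, which does not contain $0$.

\emph{Orthosymplectic types.} The linear map $(a,b,B)\mapsto B_{(0)}G-(aL_{-1}^3+bL_{-3})G$ goes from a space of dimension $4$ to one of dimension at most $3$. So there is a derivation $Q=B_{(0)}$ as in \eqref{wardO}, with $(a,b)\neq0$.

Take $u=v$ of highest weight and $\nu=2\varpi$. By \eqref{PBW}, $\pi(G^u_{(p)}G^u)$ is zero for $p>-1-\epsilon$ and non-zero for $p=-1-\epsilon$. So by \eqref{exponents} the leading exponent of $\Phi$ is
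\begin{equation}\label{theta}
\theta=-\tau-s
\end{equation}
in all types. Now \eqref{wardO} and \eqref{nonconstant} give $b=3a\tau(\tau+1)$. Hence $a\neq0$, and $Q/a$ is a charge.

\emph{Type $A$.} The same count, now with dimensions $5$ and at most $4$, gives a derivation $Q$ with coefficients $(a,b)$ on $\rho$ and $(a',b')$ on $\rho^*$, not all zero. By \eqref{typeA},
\begin{equation}\label{indicial}
\mathsf P(\theta):=\theta(\theta-1)-2s(h-\theta)=(\theta+s+\tau)(\theta+s-\tau-1).
\end{equation}
For the exponent \eqref{theta} we have $\mathsf P(\theta)=0$, and \eqref{wardA} gives $a\theta(\theta-1)+b(h-\theta)=0$. Again by \eqref{typeA},
\begin{align*}
\beta^2\,\theta(\theta-1)&=\tau(\tau+1)(\beta+\tau)(\beta+\tau+1),\\
\beta^2\,\mathsf P(-2h)&=(\beta-\tau)(\beta+\tau+1)(\beta-2\tau)(\beta+2\tau+2).
\end{align*}
No factor vanishes, because $\beta=n-m\tau$ with $n\geq1$ and $\tau\notin\Q$. The first line gives $b=-2sa$, and in the same way $b'=-2sa'$.

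Finally take $u\in\rho$, $v\in\rho^*$ and $\nu=0$. By Proposition \ref{generation} we may assume that the leading exponent is $-2h$. Then \eqref{wardA} gives $(a+a')\mathsf P(-2h)=0$. Hence $a'=-a\neq0$, and $Q/a$ is a charge.
\end{proof}

\section{Duality in hook-type $\W$-superalgebras}

\subsection{A universal property}

\begin{theorem}\label{universal}
Let $W$ be a hook-type $\W$-superalgebra at irrational level. Let $V$ be a $\bg$-algebra with the same parameters $t,s,\Delta,\epsilon$. Suppose that $V$ has a charge and a non-degenerate two-point form. Then there is a homomorphism $W\to V$ which sends $J$ to $J$ and $G$ to a non-zero multiple of $G$.
\end{theorem}

\begin{proof}
Rescale $G$ in $V$ so that the two-point forms agree. We show that the diagonal elements $J,G$ of the product $W\times V$ generate the graph of a homomorphism. Steps 1 and 2 apply to each factor. Let $\cU_j$ be the span of the $U_i(u,v)$ with $i\leq j$, and let $\cU=\bigcup_j\cU_j$. By a \emph{descendant} of a subspace we mean an element of the module it generates under the $L_{-i}$, $i\geq1$.

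\emph{Step 1: only the trivial component is singular.} Let $\nu\neq0$, and let $\theta=\theta_\nu+q$, $q\in\Z$, be the leading exponent of $\Phi_\nu$. For the adjoint component in type $A$, equations \eqref{wardA} and \eqref{nonconstant} give $\theta=s$. So $q=0$ by \eqref{exponents}. In all other cases we obtain
\[
(\theta+s+\tau)(\theta+s-\tau-1)=0,
\]
from \eqref{wardO} and \eqref{nonconstant}, or from \eqref{wardA} and \eqref{indicial}. Here $\theta+s=q\pm t$ and $\tau=t-\epsilon$. As $t$ is irrational, $q$ equals $\epsilon$ or $1-\epsilon$. Thus $q\geq0$ always, and \eqref{top} yields
\begin{equation}\label{singular}
G^u_{(p)}G^v\in U(\hb_{<0})\,\cU_{2\Delta-1}\qquad(p\geq0).
\end{equation}

\emph{Step 2: a recursion.} Let $\nu=0$. On $\cC$ we have $L_{-1}=\pd$. Comparing coefficients in \eqref{wardO} or \eqref{wardA}, and writing $U_j=U_j(u,v)$, gives
\begin{equation}\label{recursion}
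c_j\,\pd U_j=\pm QU_{j-r+1}+(\text{descendants of }U_0,\dots,U_{j-1}).
\end{equation}
The coefficients on the right depend only on the parameters, and the minus sign occurs only for $(u,v)\in\rho^*\times\rho$ in type $A$. Since $2h=2\Delta-dt-s$,
\[
c_j=\begin{cases}
2(j-2\Delta+mt)&\text{in type $A$},\\
3\big(j-2\Delta-\epsilon+(d+1)t\big)\big(j-2\Delta+\epsilon-1+(d-1)t\big)&\text{otherwise}.
\end{cases}
\]
Hence $c_j\neq0$ for $j<2\Delta$, even when $d=1$.

Recall that $\pd$ is injective in positive weights. The cases $j=1,2$ of \eqref{recursion} give $U_1=0$ if $\Delta\geq1$, and
\[
U_2(u,v)=\gamma\langle u,v\rangle T\quad\text{if }\Delta>1,\qquad\text{where }\gamma=\frac{2s}{c_2}\ \text{ or }\ \gamma=-\frac{6\tau(\tau+1)}{c_2}.
\]
Note that $\gamma\neq0$. By \eqref{positive} we have $L_2U_2=hU_0$. So for $\Delta>1$ the central charge of $T$ is $2h/\gamma$ in both $W$ and $V$.

\emph{Step 3: the operator products close.} We now work in $W\times V$, with the diagonal $J,G,T$ and $Q$. Let $P$ be the smallest subspace which contains $\one$, $J$, $G$ and $\cU_{2\Delta-1}$ and is closed under the products $A_{(p)}B$ with $p<0$. By \eqref{singular}, $P$ contains all $G^u_{(p)}G^v$. By \eqref{top} it then contains $\cU$. We claim that
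\begin{equation}\label{claim}
A_{(p)}B\in P\qquad\text{for } A\in\cU_j,\ j<2\Delta,\ B\in\mathcal N:=G^E+\cU,\ p\in\Z .
\end{equation}

If $\Delta\leq1$, then $\cU_{2\Delta-1}=\C\one$ and there is nothing to prove. Let $\Delta>1$. Then $T\in P$, so $P$ is stable under $L_{-i}$ for $i\geq2$. It is also stable under the derivations $L_{-1}$ and $Q$, because they map its generators into $P$. For $L_{-1}$ this holds since $L_{-1}G\in\pd G+\hb_{<0}G^E$. For $Q$ it holds since $Q\mathcal N$ consists of descendants of $\mathcal N$, by Definition \ref{charge} and \eqref{recursion}.

We prove \eqref{claim} by induction on $j$, the case $j=0$ being trivial. By \eqref{positive}, the spaces $\cU_{j-1}$ and $\mathcal N$ are stable under $L_i$ for $i\geq0$. The commutator and associativity formulas for $T$ therefore express any product of a descendant of $\cU_{j-1}$ with a descendant of $\mathcal N$ as a descendant of products of elements of $\cU_{j-1}$ and $\mathcal N$. By induction, such a product lies in $P$. In particular, for $A\in\cU_{j-1}$ and $B\in\mathcal N$,
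\[
(QA)_{(p)}B=Q(A_{(p)}B)-A_{(p)}QB\in P .
\]
So \eqref{recursion} shows that $(\pd U_j)_{(p+1)}B=-(p+1)(U_j)_{(p)}B$ lies in $P$. This proves \eqref{claim} for $p\geq0$, and for $p<0$ it holds by the definition of $P$.

The products with $J$ are evident. So all products of two generators of $P$ lie in $P$. By the usual induction on the sum of the weights, using the commutator formula and skew-symmetry, $P$ is a vertex subalgebra.

\emph{Step 4: counting.} The space $P_{>0}/C_1(P)$ is spanned by $J$, $G$ and the $U_j(u,v)$ with $2\leq j<2\Delta$. For these $j$, the recursion gives $U_j(u,v)=\langle u,v\rangle\bar U_j$ for a single even vector $\bar U_j$, where in type $A$ we take $(u,v)\in\rho\times\rho^*$. Skew-symmetry gives
\[
U_j(v,u)\equiv\pm(-1)^jU_j(u,v)\pmod{\pd P},
\]
with a sign independent of $j$. In type $A$ this disposes of the opposite order of $u$ and $v$. In the other types, comparison with $j=0$ shows that $\bar U_j\in\pd P$ for odd $j$.

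So $P$ is spanned by ordered monomials in $J$, $G$ and $\bar U_j$, $j\in I$. These have the same weights and parities as the free generators of $W$. Hence no weight space of $P$ is larger than that of $W$. The projection $P\to W$ is surjective by Proposition \ref{generation}, so it is an isomorphism. Its inverse, followed by the projection $P\to V$, is the required homomorphism.
\end{proof}

\subsection{Proof of the Main Theorem}
Put $W_+=\W^k_{X^+}(n,m)$ and $W_-=\W^\ell_{Y^-}(n,m)$, and mark their parameters accordingly. The two algebras $\bg$ are exchanged by $\bg\mapsto\breve\bg$. By Table \ref{tab:hook} and \eqref{levels}, there is an irrational number $x$ with $1/t_+=x-1$ and $1/t_-=1-1/x$. Together with Table \ref{tab:hook} and \eqref{typeA}, this gives
\[
t_-=t_++1,\qquad \tau_-=\tau_+,\qquad s_-=s_+,\qquad \Delta_-=\Delta_++\tfrac12d .
\]
Let $\breve W_\pm$ be the convolution of $W_\pm$ with $\A^{\pm1}[\bg,\alpha_\pm]$. By \eqref{shift}, $\breve W_\pm$ has the same parameters as $W_\mp$.

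By Proposition \ref{existence}, $W_\pm$ has a charge $Q$. It commutes with $\hb$, hence with $\delta$, and so it induces a derivation of $\breve W_\pm$. The operators $Q$ and $L_i$ act only on the multiplicity spaces in \eqref{decomposition}, and $s,\tau$ are unchanged. So the induced derivation is a charge. By Propositions \ref{generation} and \ref{transfer}, $\breve W_\pm$ has a non-degenerate two-point form and is generated by $\breve J$ and $\breve G$. Theorem \ref{universal} therefore provides surjective homomorphisms
\[
W_-\twoheadrightarrow\breve W_+,\qquad W_+\twoheadrightarrow\breve W_- .
\]
They preserve the weights and commute with the currents. By \eqref{decomposition} they induce $L_0$-graded surjections $W_-^\lambda\to W_+^\lambda$ and $W_+^\lambda\to W_-^\lambda$ for each $\lambda\in R$. The graded pieces are finite dimensional, so all these maps are bijective. \qed

\medskip
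Restricting to $\lambda=0$, we recover the duality of \cite{GR,CL1,CL2} in the form given in \cite{CLNS}, with no orbifold and at every irrational level.

\begin{corollary}
Under the hypotheses of the Main Theorem, the affine cosets of $\W^k_{X^+}(n,m)$ and $\W^\ell_{Y^-}(n,m)$ are isomorphic.
\end{corollary}

\end{document}
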